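\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs,esint}
\usepackage{hyperref}

\title[Harmonic functions and arbitrary volume growth]{Harmonic functions with polynomial growth on manifolds with nonnegative Ricci curvature and arbitrary volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

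\begin{document}

\begin{abstract}
Let $M$ be a complete noncompact manifold with nonnegative Ricci curvature whose measured tangent cone at infinity $Y$ is unique. Nothing is assumed about the volume growth of $M$, and $Y$ need not be a metric cone. Let $h_k$ denote the dimension of the space of harmonic functions of growth order at most $k$. We prove that $h_k(M)=h_k(Y)$ outside a discrete set of $k$. By a trace formula for the dilations of $Y$, we also obtain a Weyl type lower bound for $h_k(M)$ with sharp constant. In particular, $M$ carries a nonconstant harmonic function with polynomial growth if and only if $Y$ is not a ray. These results extend theorems of Ding and Huang for manifolds with maximal volume growth. Examples show that $Y$ does not determine $h_k(M)$ at the exceptional values of $k$, and that $h_k(M)$ can grow like a fractional power of $k$.
\end{abstract}

\maketitle

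\section{Introduction}

In this paper $(M^n,g)$, $n\ge2$, is a complete noncompact manifold with nonnegative Ricci curvature, $\mu$ is its volume measure, and $\rho$ is the distance to a fixed point $p$. For $k>0$ let
$$\cH_k(M)=\{u\mid \Delta u=0,\ |u|\le C(1+\rho)^k\text{ for some }C\},\qquad h_k=h_k(M)=\dim\cH_k(M).$$

Colding and Minicozzi \cite{CM97} proved Yau's conjecture that $h_k$ is finite. In fact $h_k\le C(n)k^{n-1}$ for $k\ge1$, see \cite{CM98}, \cite{L97}. On the other hand, it can happen that $h_k=1$ for every $k$, see \cite{S00}. Ding \cite{D04} proved $h_k\ge ck^{n-1}$ when $M$ has a unique tangent cone at infinity and maximal volume growth, that is,
$$\alpha:=\lim_{r\to\infty}r^{-n}\mu(B_r(p))>0.$$
Under the same assumptions, Huang computed $h_k$ for all $k$ outside a discrete set, using a three circles theorem of Xu \cite{X16}. We write $\omega_n$ for the volume of the unit ball of $\R^n$.

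\begin{thm}[see \cite{H19}, \cite{H21}]\label{huang}
Suppose $\alpha>0$ and $M$ has a unique tangent cone at infinity $C(X)$. Let $N_X(\lambda)$ be the number of eigenvalues of $X$ not exceeding $\lambda$. Then
\begin{equation}\label{eq-huang}
h_k\le N_X(k(k+n-2)),
\end{equation}
with equality if $k(k+n-2)$ is not an eigenvalue. Consequently,
\begin{equation}\label{eq-huanglim}
\lim_{k\to\infty}k^{1-n}h_k=\frac{2\alpha}{(n-1)!\,\omega_n}.
\end{equation}
\end{thm}

Lin, Wang and Xu \cite{LWX} recently combined (\ref{eq-huang}) with an eigenvalue comparison for Alexandrov two-spheres. They obtained $h_k(M)\le h_k(\R^3)$ for integers $k$ on three-manifolds with nonnegative sectional curvature and $\alpha>0$. This inequality fails under nonnegative Ricci curvature and $\alpha>0$ alone \cite{OA}, so uniqueness cannot simply be deleted from Theorem \ref{huang}. The purpose of this paper is to delete the other assumption, $\alpha>0$.

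By a \emph{tangent cone at infinity} we always mean a pointed measured Gromov--Hausdorff limit $(Y,d,\nu,o)$ of $(M,r_i^{-2}g,\mu/\mu(B_{r_i}(p)),p)$ with $r_i\to\infty$. Uniqueness is understood up to pointed isometries preserving the measure. When $\alpha>0$, the measure $\nu$ is a multiple of the Hausdorff measure $\Haus^n$, so this is the usual notion. We call $Y$ \emph{conic} if it is a metric cone $C(X)$ with vertex $o$ and $\nu=r^{\kappa-1}dr\otimes\nu_X$ for some $\kappa$.

The results for $\alpha=0$ in \cite{X16}, \cite{H19}, \cite{H21} assume that the tangent cones are conic. For instance, \cite{H21} states the analogue of (\ref{eq-huang}) when $Y$ is unique and conic with $\kappa\ge2$, $\Haus^1(X)>0$ and $\mu(B_r(p))=O(r^\kappa)$. However, by the examples of Pan and Wei \cite{PW22}, a unique tangent cone at infinity need not be a metric cone. Then there is no cross-section whose eigenvalues could be counted.

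We define $\rho$, $\cH_k(Y)$ and $h_k(Y)$ on $Y$ as on $M$, and put
$$h_{k\pm}(Y)=\lim_{\epsilon\downarrow0}h_{k\pm\epsilon}(Y).$$
In the situation of Theorem \ref{huang}, $h_{k+}(Y)=N_X(k(k+n-2))$. Our first result is the following.

\begin{thm}\label{main}
Suppose $M$ has a unique tangent cone at infinity $Y$. Then for every $k>0$,
\begin{equation}\label{eq-main}
h_{k-}(Y)\le h_k(M)\le h_{k+}(Y),
\end{equation}
and the three numbers are equal for $k$ outside a closed discrete set $\sD_Y$. Moreover, for each nonconstant harmonic function $u$ with polynomial growth there is $\gamma\in\sD_Y$ such that, for all $\epsilon>0$ and $s\ge r\ge1$,
\begin{equation}\label{eq-order}
C^{-1}\Bigl(\frac sr\Bigr)^{\gamma-\epsilon}\le\frac{\sup_{B_s(p)}|u|}{\sup_{B_r(p)}|u|}\le C\Bigl(\frac sr\Bigr)^{\gamma+\epsilon},\qquad C=C(M,u,\epsilon).
\end{equation}
\end{thm}

We deduce this from a statement which holds on every $M$. Let $\sD(M)$ be the set of $k>0$ for which some tangent cone at infinity carries a harmonic function $w\not\equiv0$ with $|w|\le\rho^k$ everywhere. Note that this restricts $w$ near $o$ as well as near infinity.

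\begin{thm}\label{general}
If $k>0$ and $k\notin\sD(M)$, then $h_k(M)=h_k(Y)$ for every tangent cone at infinity $Y$ of $M$.
\end{thm}

Theorem \ref{main} leaves open whether $Y$ has any nonconstant harmonic function with polynomial growth. In the conic case such functions come from the spectral theorem on $X$. In general the relevant eigenvalue problem is not self-adjoint, and a different argument is needed.

Let $m$ be the rectifiable dimension of $Y$ and $\cR$ its regular set, as in Proposition \ref{structure}. If $Y$ is unique, it admits a \emph{dilation group}: a continuous one-parameter group of maps $\delta_t:Y\to Y$ which fix $o$, multiply distances by $e^t$, and multiply $\nu$ by constants (Lemma \ref{dilation}). We fix one, choosing the radial dilations if $Y$ is conic, and define
\begin{equation}\label{eq-alpha}
V(x)=\lim_{t\downarrow0}\frac{d(x,\delta_{-t}x)}{t},\qquad
\alpha_Y=\int_{\cR\cap B_1(o)}\Bigl(\frac{\rho}{V}\Bigr)^m d\Haus^m.
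\end{equation}
If $\alpha>0$, then $m=n$, $V=\rho$ and $\alpha_Y=\alpha$. For upper bounds we use the following condition, which is modelled on the criterion for Weyl's law in \cite{AHT}:
\begin{itemize}
\item[(U)] the functions $x\mapsto r^m/\nu(B_r(x))$, $0<r<1$, are uniformly $\nu$-integrable on $B_1(o)$.
\end{itemize}

\begin{thm}\label{weyl}
Suppose $M$ has a unique tangent cone at infinity $Y$. Then $0<\alpha_Y\le\infty$, and the following hold.
\begin{itemize}
\item[(1)] We always have
\begin{equation}\label{eq-abel}
\liminf_{t\downarrow0}\ t^m\int_0^\infty e^{-tk}h_k\,dk\ge\frac{2\alpha_Y}{\omega_m},\qquad
\limsup_{k\to\infty}k^{1-m}h_k\ge\frac{2\alpha_Y}{(m-1)!\,\omega_m}.
\end{equation}
Moreover, there is $c>0$ such that $h_k\ge c(k/\log k)^{m-1}$ for all $k\ge2$.
\item[(2)] If \textup{(U)} holds, then $C^{-1}k^{m-1}\le h_k\le Ck^{m-1}$ for some $C$ and all $k\ge1$.
\item[(3)] If \textup{(U)} holds and $Y$ is conic, then
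$$\lim_{k\to\infty}k^{1-m}h_k=\frac{2\alpha_Y}{(m-1)!\,\omega_m}.$$
\end{itemize}
\end{thm}

When $\alpha>0$ the functions in (U) are uniformly bounded. Thus (3) contains (\ref{eq-huanglim}), and the constants in (\ref{eq-abel}) are sharp. They are also attained on the manifolds of Pan and Wei, see Example \ref{grushin}.

\begin{cor}\label{exist}
Suppose $M$ has a unique tangent cone at infinity $Y$. Then $M$ carries a nonconstant harmonic function with polynomial growth if and only if $Y$ is not isometric to a ray.
\end{cor}

\begin{cor}\label{sectional}
Suppose $M$ has nonnegative sectional curvature, and the renormalized limit measure on its $m$-dimensional asymptotic cone is unique. Then $C^{-1}k^{m-1}\le h_k\le Ck^{m-1}$ for $k\ge1$. If this measured cone is conic, then
$$\lim_{k\to\infty}k^{1-m}h_k=\frac{2\Haus^m(B_1(o))}{(m-1)!\,\omega_m}.$$
\end{cor}

The last formula was proved in \cite[Section 5]{H21} when the limit measure is a multiple of $\Haus^m$.

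One might hope that $h_k(M)=h_k(Y)$ for \emph{all} $k$, and that $h_k=O(k^{m-1})$ without (U). Both statements are false. Here and below, $\asymp$ means that the ratio lies between two positive constants.

\begin{thm}\label{examples}
\textup{(1)} There are two complete metrics on $\R^4$ with $\Ric\ge0$, maximal volume growth and the same unique tangent cone at infinity $Y$, with the following property. For $\gamma=\sqrt{13}-1$, one of them has $h_\gamma=h_{\gamma-}(Y)=1$ and the other has $h_\gamma=h_{\gamma+}(Y)=5$.

\textup{(2)} For every real $s>2$ there is a complete manifold with $\Ric>0$ and a unique tangent cone at infinity, such that $m=3$ and $h_k\asymp k^s$ as $k\to\infty$. There is also one with $h_k\asymp k^2\log k$.
\end{thm}

Thus both inequalities in (\ref{eq-main}) are optimal. Part (1) also gives a negative answer to the question, raised in \cite{H21}, whether a harmonic function of growth order $\gamma$ must belong to $\cH_\gamma(M)$.

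\begin{rem}
The way we pass from a three circles inequality to Theorem \ref{general} follows \cite{D04}, \cite{X16}, \cite{H19}, \cite{H21}. The difference is that our inequality is proved without separation of variables. The set $\sD(M)$ is analogous to the spectrum of Sacker and Sell \cite{SS78} for linear differential systems.

For Theorem \ref{weyl}, we express the trace of $\delta_{-t}$ on harmonic functions as the integral of a \emph{positive} Poisson kernel, and apply Lidskii's theorem. The use of that theorem to produce eigenvalues of non-self-adjoint problems appears, in another context, in \cite{CHL}. The examples in Theorem \ref{examples}(2) are built on the constructions in \cite{P23} and \cite{DHPW}.
\end{rem}

\begin{rem}
Two questions are not settled here. We do not know whether the logarithm in Theorem \ref{weyl}(1) can always be removed. We also do not know whether $k^{1-m}h_k$ converges under (U) when $Y$ is not conic. Our proof gives convergence whenever the complex degrees in Proposition \ref{degrees} are real.
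\end{rem}

\section{Preliminaries and notations}

Let $\Omega$ be the set of tangent cones at infinity of $M$. It is compact, and it is invariant under rescaling the distance and renormalizing the measure. Its elements are noncompact proper geodesic $\mathrm{RCD}(0,n)$ spaces, and they satisfy the Bishop--Gromov inequality. We write $B_r$ for the ball of radius $r$ about the base point. Harmonic functions are the continuous $W^{1,2}_{\mathrm{loc}}$ weak solutions of $\Delta u=0$.

\begin{prop}[see \cite{CY75}, \cite{J14}]\label{estimates}
Let $u$ be harmonic on a ball $B_r(x)$ of $M$ or of some $Y\in\Omega$. Then on $B_{r/2}(x)$,
$$|u|^2+r^2|\nabla u|^2\le C(n)\fint_{B_r(x)}|u|^2.$$
If $u\ge0$, then also $r|\nabla u|\le C(n)u$ on $B_{r/2}(x)$.
\end{prop}

\begin{prop}[see {\cite[Section 4]{AH18}}]\label{converge}
Let $(Y_i,o_i)\to(Y,o)$ be a convergent sequence of pointed $\mathrm{RCD}(0,n)$ spaces. After passing to subsequences, the following hold.
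\begin{itemize}
\item[(a)] A sequence bounded in $W^{1,2}(B_R(o_i))$ converges in $L^2$ to an element of $W^{1,2}(B_R(o))$.
\item[(b)] Uniformly bounded harmonic functions on $B_R(o_i)$ converge to a harmonic function, uniformly and strongly in $W^{1,2}$ on smaller balls. In particular, the inner products of their gradients converge strongly in $L^1$ there.
\item[(c)] If $w$ is harmonic on $B_R(o)$ and $r<R$, then $w|_{B_r(o)}$ is a limit, as in \textup{(b)}, of harmonic functions on $B_r(o_i)$.
\end{itemize}
\end{prop}

\begin{prop}[see \cite{CN12}, {\cite[Theorem 4.1]{AHT}}, {\cite[Section 10]{C99}}]\label{structure}
Let $Y\in\Omega$. Its isometry group is a Lie group, and there is an integer $1\le m\le n$ with the following property. Let $\cR$ be the set of $x$ such that, for some $\vartheta(x)\in(0,\infty)$,
$$(Y,r^{-1}d,r^{-m}\nu,x)\to(\R^m,|\cdot|,\vartheta(x)\mathcal L^m,0)\qquad\text{as }r\to0.$$
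Then $\nu(Y\setminus\cR)=0$ and $\nu=\vartheta\,\Haus^m|_{\cR}$. At almost every $x\in\cR$, every blow-up limit of $(\rho-\rho(x))/r$ is a linear function with gradient of length one.
\end{prop}

Next we recall harmonic measure; see \cite{BB11} for the Dirichlet problem on metric spaces. For a Lipschitz function $\varphi$ on $Y$, let $P_s\varphi$ be the function which is harmonic in $B_s$ and satisfies $P_s\varphi-\varphi\in W^{1,2}_0(B_s)$. We extend it by $\varphi$ outside $B_s$. By the maximum principle, there are probability measures $\pi_s^x$ on $\partial B_s$ such that
$$P_s\varphi(x)=\int\varphi\,d\pi^x_s,\qquad x\in B_s.$$
If $\varphi$ is harmonic near $\overline B_s$, then $P_s\varphi=\varphi$. Since $\bigcup_{r<s}W_0^{1,2}(B_r)$ is dense in $W_0^{1,2}(B_s)$, the value $P_s\varphi(x)$ is left continuous in $s$. This gives the measurability in $s$ used below.

Finally, let $T$ be a trace class operator on a Hilbert space, and let $\zeta_j$ be its nonzero eigenvalues, counted with algebraic multiplicity. Lidskii's theorem and Weyl's inequality (see \cite{Si05}) state that
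\begin{equation}\label{eq-lidskii}
\sum_j\zeta_j=\Tr T,\qquad\sum_j|\zeta_j|^2\le\|T\|_{\mathrm{HS}}^2.
\end{equation}

\section{Harmonic functions on self-similar Ricci limit spaces}

In this section $M$ has a unique tangent cone at infinity $(Y,d,\nu,o)$.

\begin{lem}\label{dilation}
$Y$ admits a dilation group. For any such group, the limit $V(x)\in[\rho(x),\infty]$ exists at every point and is finite almost everywhere. Moreover, $\alpha_Y>0$ and
\begin{equation}\label{eq-annulus}
\int_{\cR\cap(B_e\setminus B_1)}V^{-m}d\Haus^m=m\alpha_Y.
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the group of bijections $f$ of $Y$ which fix $o$, multiply $d$ by a constant $e^{\ell(f)}$, and multiply $\nu$ by a constant. By the Arzel\`a--Ascoli theorem, $G$ is locally compact and second countable in the compact-open topology. Every rescaling of $Y$ belongs to $\Omega=\{Y\}$, so the continuous homomorphism $\ell:G\to\R$ is onto. Its kernel is a compact Lie group by Proposition \ref{structure}. Hence $G$, being an extension of a Lie group by a Lie group, is a Lie group. It therefore has a one-parameter subgroup with $\ell(\delta_t)=t$.

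The function $D(t)=d(x,\delta_{-t}x)$ is continuous and satisfies
$$D(t+s)\le D(t)+e^{-t}D(s)\le D(t)+D(s),\qquad s,t\ge0.$$
So $D(t)/t$ tends to its supremum as $t\downarrow0$. Clearly $V\ge\rho$ and $V\circ\delta_t=e^tV$. Thus $\delta_t$ multiplies the measure $(\rho/V)^m\Haus^m|_\cR$ by $e^{mt}$. This measure gives mass $\alpha_Yr^m$ to $B_r$, and (\ref{eq-annulus}) follows, also when $\alpha_Y=\infty$.

It remains to show that $V<\infty$ almost everywhere, which implies $\alpha_Y>0$. For a map $\Phi$ into $\R^m$ write $G_\Phi=(\langle\nabla\Phi^a,\nabla\Phi^b\rangle)_{a,b}$. Let $x_0\in\cR$ and $\eta>0$. By Proposition \ref{converge}(c), there are arbitrarily small $r$ and harmonic maps $\Phi:B_{3r}(x_0)\to\R^m$ with $\fint_{B_r(x_0)}|G_\Phi-I|\le\eta$. Put
$$\Psi=\int\psi(s)\,\Phi\circ\delta_s\,ds,$$
where $\psi$ is a smooth probability density supported sufficiently close to $0$. Then $\Psi$ is harmonic on $B_{2r}(x_0)$, and as close to $\Phi$ there as we wish. By Proposition \ref{estimates} we may assume $\fint_{B_r(x_0)}|G_\Psi-I|\le2\eta$. So $G_\Psi$ is invertible on all but a fraction $2\eta$ of $B_r(x_0)$.

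Let $x\in\cR\cap B_r(x_0)$ be a Lebesgue point of $G_\Psi$ at which it is invertible. Every blow-up of $\Psi$ at $x$ is a Lipschitz harmonic map $\R^m\to\R^m$, hence linear. By Proposition \ref{converge}(b) its Gram matrix is $G_\Psi(x)$. Therefore $|\Psi(y)-\Psi(x)|\ge c(x)d(x,y)$ for $y$ near $x$, with $c(x)>0$. On the other hand,
$$|\Psi(\delta_{-t}x)-\Psi(x)|=\Bigl|\int(\psi(s+t)-\psi(s))\,\Phi(\delta_sx)\,ds\Bigr|\le Ct$$
for small $t$. So $V(x)<\infty$. We have shown that no point of $\cR$ is a density point of $\{V=\infty\}$. Hence this set is null.
\end{proof}

There is $\kappa>0$ such that $\nu(\delta_tE)=e^{\kappa t}\nu(E)$ for all Borel sets $E$. Let $\cA_s\subset L^2(B_s;\mathbb C)$ be the closed subspace of harmonic functions. For $t\ge0$ define
$$T_t:\cA_s\to\cA_s,\qquad T_tu=u\circ\delta_{-t}.$$
These operators form a semigroup with $\|T_t\|\le e^{\kappa t/2}$. By Proposition \ref{estimates}, $T_t$ is compact for $t>0$. The dilations show that the semigroups for different $s$ are unitarily equivalent.

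\begin{prop}\label{degrees}
There is a finite or infinite sequence of complex numbers $z_j$, called the complex degrees of $Y$, with the following properties.
\begin{itemize}
\item[(1)] For each $t>0$, the nonzero eigenvalues of $T_t$, with algebraic multiplicity, are the numbers $e^{-tz_j}$.
\item[(2)] The real parts $\gamma_j=\re z_j$ are nonnegative, and for $k>0$,
$$h_{k+}(Y)=\#\{j\mid\gamma_j\le k\}<\infty,\qquad h_{k-}(Y)=\#\{j\mid\gamma_j<k\}.$$
\item[(3)] $\sD(M)$ is contained in the closed discrete set $\sD_Y:=\{\gamma_j\}$.
\item[(4)] If $Y$ is conic, all $z_j$ are real.
\end{itemize}
\end{prop}

\begin{proof}
Fix $k>0$. The Riesz decomposition of the compact operator $T_1$ gives $\cA_1=E_k\oplus F_k$. Here $E_k$ is the finite dimensional sum of the generalized eigenspaces for eigenvalues of modulus at least $e^{-k}$, and $T_1|_{F_k}$ has spectral radius less than $e^{-k}$. Every $T_t$ commutes with $T_1$, so it preserves both summands. Hence there are $k'>k$ and an endomorphism $Z$ of $E_k$ such that
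$$\|T_t|_{F_k}\|\le Ce^{-k't},\qquad T_t|_{E_k}=e^{-tZ}.$$
Let the $z_j$ be the eigenvalues of $Z$, with algebraic multiplicity, as $k\to\infty$. Then (1) holds and $\dim E_k=\#\{j\mid\gamma_j\le k\}$. Since $T_tu\to u(o)$ as $t\to\infty$, we have $\gamma_j\ge0$.

Each $u\in E_k$ extends to a harmonic function on $Y$ by
$$u(\delta_tx)=(e^{tZ}u)(x),\qquad x\in B_1,\ t\ge0.$$
The semigroup law shows that this is well defined. By Proposition \ref{estimates}, the extension belongs to $\cH_l(Y)\otimes\mathbb C$ for every $l>k$.

Conversely, let $k<l<k'$ and $w\in\cH_l(Y)\otimes\mathbb C$. Put $w_s=w\circ\delta_s|_{B_1}$. For $s,t\ge0$ we have $w_s=T_tw_{s+t}$, so the $F_k$-component of $w_s$ has norm at most $Ce^{-k't}e^{l(s+t)}$. Letting $t\to\infty$ gives $w_s\in E_k$. Therefore $w_s=e^{sZ}w_0$, and $w$ is the extension of $w_0$. Thus $h_l(Y)=\dim E_k$, which proves (2).

Suppose in addition that $|w|\le\rho^k$ and $k\notin\sD_Y$. Then all eigenvalues of $Z$ have real part less than $k$, so
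$$\|w_0\|\le\|e^{tZ}\|\,\|T_tw_0\|\le\|e^{tZ}\|e^{-kt}\to0\qquad\text{as }t\to\infty.$$
Hence $w=0$, which proves (3).

For (4), let $w$ be the extension of an eigenvector of $Z$ with eigenvalue $z_j$. As the dilations are radial, $\rho\langle\nabla\rho,\nabla w\rangle=z_jw$ almost everywhere. Testing $\Delta w=0$ with $(1-\rho^2)_+\overline w$ gives
$$\int_{B_1}(1-\rho^2)|\nabla w|^2d\nu=2z_j\int_{B_1}|w|^2d\nu.$$
So $z_j$ is real.
\end{proof}

The next proposition is our trace formula.

\begin{prop}\label{traceformula}
Let $s,t>0$ and $s'=se^{-t/2}$. There is a bounded measurable map $\partial B_s\ni y\mapsto K(\cdot,y)\in\cA_{s'}$ such that $K\ge0$ and $\pi_s^x=K(x,\cdot)\pi_s^o$ for all $x\in B_{s'}$. The operator $T_t$ is of trace class, and
\begin{equation}\label{eq-trace}
\sum_je^{-tz_j}=\Tr T_t=\int_{\partial B_s}K(\delta_{-t}y,y)\,d\pi_s^o(y).
\end{equation}
\end{prop}

\begin{proof}
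By the Harnack inequality, $|P_s\varphi|\le P_s|\varphi|\le C\int|\varphi|\,d\pi_s^o$ on $B_{s'}$, with $C$ independent of $\varphi$. So $P_s$ extends to a bounded operator from $L^1(\pi_s^o)$ to the separable Hilbert space $\cA_{s'}$. By the Radon--Nikodym theorem for Hilbert space valued measures, this operator is integration against a bounded measurable map $y\mapsto K(\cdot,y)$. Point evaluations are continuous on $\cA_{s'}$, so $\pi_s^x=K(x,\cdot)\pi_s^o$. Using a countable dense set of $x$, we see that $K(\cdot,y)\ge0$ for almost every $y$. We set $K(\cdot,y)=0$ for the other $y$.

If $u\in\cA_{s'}$, then $u\circ\delta_{-t}$ is harmonic on $B_{se^{t/2}}\supset\overline B_s$. Therefore
$$T_tu=\int_{\partial B_s}u(\delta_{-t}y)K(\cdot,y)\,d\pi_s^o(y).$$
The points $\delta_{-t}y$ lie in a compact subset of $B_{s'}$. So the rank one operators $u\mapsto u(\delta_{-t}y)K(\cdot,y)$ have uniformly bounded norms. Their traces are $K(\delta_{-t}y,y)$. Hence $T_t$ is of trace class and the second equality in (\ref{eq-trace}) holds. The first follows from (\ref{eq-lidskii}).
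\end{proof}

Since the integrand in (\ref{eq-trace}) is nonnegative, the singular part of $Y$ cannot cancel the contribution of the regular part. We now compute the latter.

\begin{thm}\label{traceasymp}
We have
$$\liminf_{t\downarrow0}\ t^{m-1}\sum_je^{-tz_j}\ge\frac{2\alpha_Y}{\omega_m}.$$
If \textup{(U)} holds, the limit exists and equals $2\alpha_Y/\omega_m<\infty$.
\end{thm}

\begin{proof}
Fix a small $\epsilon>0$ and let $0<t<1$. The constants in $O(\epsilon)$ below depend only on $n$.

\emph{Step 1: localization.} Put
$$\varphi_x(y)=\Bigl(1-\frac{d(x,y)}{\epsilon t}\Bigr)_+,\qquad W(y)=\int\varphi_x(y)\,d\nu(x).$$
Let $s\in[1,e]$ and $y\in\partial B_s$. The ball of radius $t/6$ about $\delta_{-t}y$ lies in $B_{se^{-t/2}}$. If $d(x,y)<\epsilon t$, Proposition \ref{estimates} therefore gives
$$K(\delta_{-t}y,y)=(1+O(\epsilon))K(\delta_{-t}x,y).$$
We insert $1=\int\varphi_x(y)W(y)^{-1}d\nu(x)$ into (\ref{eq-trace}) and average over $s$. This yields
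\begin{equation}\label{eq-local}
t^{m-1}\Tr T_t=(1+O(\epsilon))\int F_t\,d\nu,
\end{equation}
where
$$F_t(x)=t^{m-1}\int_1^e\int_{\partial B_s}\frac{\varphi_x(y)}{W(y)}\,d\pi_s^{\delta_{-t}x}(y)\,\frac{ds}{s}.$$
The inner integral is understood to be zero unless $|s-\rho(x)|<\epsilon t$. By volume doubling,
\begin{equation}\label{eq-dom}
0\le F_t(x)\le C(n,\epsilon)\frac{t^m}{\nu(B_t(x))}\mathbf 1_{B_3}(x).
\end{equation}
If $\rho(x)\notin[1,e]$, then $F_t(x)=0$ for small $t$. The spheres about $o$ are null, because $\nu(B_r)=r^\kappa$.

\emph{Step 2: blow-up.} Let $x\in\cR$ satisfy $1<\rho(x)<e$, $V(x)<\infty$, and the last assertion of Proposition \ref{structure}. Almost every point of the annulus has these properties. Given $t=t_i\to0$, rescale $Y$ at $x$ by $t_i^{-1}$. After passing to a subsequence and choosing coordinates $\xi$ on the limit $\R^m$, we have, locally uniformly,
$$\frac{\rho-\rho(x)}{t_i}\to\xi_m,\qquad\varphi_x\to\varphi:=\Bigl(1-\frac{|\xi|}\epsilon\Bigr)_+,\qquad t_i^{-m}W\to\vartheta(x)\int\varphi\,d\xi.$$
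We may also assume $\delta_{-t_i}x\to\eta\in\R^m$. Then $|\eta|=V(x)$ and $\eta_m=-\rho(x)$.

Fix $|\sigma|<\epsilon$, and put $s_i=\rho(x)+t_i\sigma$ and $u_i=P_{s_i}\varphi_x$. Then $0\le u_i\le1$. Testing the equation with $\chi^2(u_i-\varphi_x)$ for a cutoff function $\chi$ gives
$$\int\chi^2|\nabla u_i|^2\le C\int\bigl(\chi^2|\nabla\varphi_x|^2+|\nabla\chi|^2\bigr).$$
So the $u_i$ are locally bounded in $W^{1,2}$ on the rescaled spaces. By Proposition \ref{converge}, they subconverge to a bounded function $u\in W^{1,2}_{\mathrm{loc}}(\R^m)$, which equals $\varphi$ on $\{\xi_m>\sigma\}$. On $\{\xi_m<\sigma\}$ the convergence is locally uniform and $u$ is harmonic. Hence $u$ is the Poisson integral of $\varphi$ on this half-space. In particular the limit is unique, and
$$u_i(\delta_{-t_i}x)\to\int_{\{\xi_m=\sigma\}}\frac{2(\rho(x)+\sigma)}{m\omega_m|\xi-\eta|^m}\,\varphi(\xi)\,d\Haus^{m-1}(\xi).$$
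We integrate over $\sigma$, using bounded convergence and $ds=t_i\,d\sigma$. Since $V(x)\ge\rho(x)>1$, we obtain
\begin{align*}
\lim_{i\to\infty}F_{t_i}(x)&=\frac{1}{\rho(x)\vartheta(x)\int\varphi\,d\xi}\int_{\R^m}\frac{2(\rho(x)+\xi_m)}{m\omega_m|\xi-\eta|^m}\,\varphi(\xi)\,d\xi\\
&=(1+O(\epsilon))\frac{2}{m\omega_m\vartheta(x)V(x)^m}.
\end{align*}
Thus both the lower and the upper limit of $F_t(x)$ as $t\downarrow0$ have this form.

\emph{Step 3: integration.} By Fatou's lemma, (\ref{eq-local}), (\ref{eq-annulus}) and $\nu=\vartheta\Haus^m|_\cR$,
$$\liminf_{t\downarrow0}t^{m-1}\Tr T_t\ge(1-C\epsilon)\frac{2\alpha_Y}{\omega_m}.$$
If (U) holds, then by dilation it also holds on $B_3$. The functions $F_t$ are then uniformly integrable by (\ref{eq-dom}). So $\alpha_Y<\infty$, and the reverse Fatou lemma bounds the upper limit by $(1+C\epsilon)2\alpha_Y/\omega_m$. Now let $\epsilon\to0$.
\end{proof}

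We also need an upper bound. Its proof is a version of Li's argument \cite{L97}.

\begin{lem}\label{upper}
Put $\Sigma(t)=\sum_je^{-t\gamma_j}$. For $0<t<1$ we have $\Sigma(t)\le Ct^{1-n}$. If $m\ge2$ and \textup{(U)} holds, then $\Sigma(t)\le Ct^{1-m}$.
\end{lem}

\begin{proof}
Let $s\in[\frac12,1]$ and let $\{e_i\}$ be an orthonormal basis of $\cA_s$. The sum $\sum_i|e_i(x)|^2$ is the squared norm of evaluation at $x$. By Proposition \ref{estimates} it is at most $C/\nu(B_{s-\rho(x)}(x))$. So (\ref{eq-lidskii}) gives
$$\Sigma(2t)\le\sum_i\|T_te_i\|^2\le Ce^{\kappa t}\int_{B_{se^{-t}}}\frac{d\nu(x)}{\nu(B_{s-\rho(x)}(x))}.$$
Averaging over $s$ and substituting $r=s-\rho(x)\in[t/4,1]$, we get
$$\Sigma(2t)\le C\int_{t/4}^1\int_{B_1}\frac{d\nu(x)}{\nu(B_r(x))}\,dr.$$
The inner integral is at most $Cr^{-n}$ by the Bishop--Gromov inequality, and at most $Cr^{-m}$ under (U).
\end{proof}

\section{Proof of main theorems}

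We begin with a three circles inequality, in which no uniqueness is assumed. For a fixed $k>0$ write
$$S_u(r)=r^{-k}\sup_{B_r}|u|.$$

\begin{prop}\label{threecircles}
Suppose $k\notin\sD(M)$. There are $L\ge2$, $\eta>0$ and $C_0\ge1$ such that
\begin{equation}\label{eq-three}
S_u(r)\le C_0\Bigl[\Bigl(\frac ar\Bigr)^\eta S_u(a)+\Bigl(\frac rb\Bigr)^\eta S_u(b)\Bigr]
\end{equation}
whenever $L\le a\le r\le b$ and $u$ is bounded and harmonic on $B_b\subset M$. The same inequality holds on every $Y\in\Omega$ for all $0<a\le r\le b$.
\end{prop}

\begin{proof}
We claim that there is $L\ge2$ such that, on $M$ and on every $Y\in\Omega$,
\begin{equation}\label{eq-half}
S_u(r)\le\frac12\max_{r/L\le s\le Lr}S_u(s)
\end{equation}
for all $r\ge L$ and all bounded harmonic $u$ on $B_{Lr}$. Otherwise there are counterexamples $u_i$ with $r_i\ge L_i\to\infty$. Rescale the spaces so that $r_i$ becomes $1$, and normalize $\sup_{B_1}|u_i|=1$. Then $\sup_{B_s}|u_i|\le2s^k$ for $1/L_i\le s\le L_i$. The spaces subconverge to an element of $\Omega$. The $u_i$ subconverge to a harmonic function $w$ with $\sup_{B_1}|w|=1$ and $|w|\le2\rho^k$. This contradicts $k\notin\sD(M)$, and proves the claim. By scale invariance of $\Omega$, the restriction $r\ge L$ is unnecessary on $Y$.

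To prove (\ref{eq-three}) we may assume $S_u(r)>0$. Start at the radius $r$. As long as the current radius lies in $[a,b/L]$, use (\ref{eq-half}) to change it by a factor at most $L$ so that $S_u$ at least doubles. Since $S_u$ is bounded on $[a/L,b]$, this stops after $j\ge0$ steps at some radius $s$, and $S_u(r)\le2^{-j}S_u(s)$. There are two cases.
\begin{itemize}
\item If $s\in[a/L,a)$, then $j\ge\log_L(r/a)$ and $S_u(s)\le L^kS_u(a)$.
\item If $s\in(b/L,b]$, then $j\ge\log_L(b/r)-1$ and $S_u(s)\le L^kS_u(b)$.
\end{itemize}
So (\ref{eq-three}) holds with $\eta=\log_L2$ and $C_0=2L^k$.
\end{proof}

We record two consequences, valid for the same radii as (\ref{eq-three}). If $u\in\cH_k$, letting $b\to\infty$ gives
\begin{equation}\label{eq-decay}
S_u(r)\le C_0(a/r)^\eta S_u(a),\qquad r\ge a.
\end{equation}
Next, fix $A>1$ with $C_0A^{-\eta}\le\frac12$. Then every bounded harmonic function on $B_{Ar}$ satisfies
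\begin{equation}\label{eq-convex}
2S_u(r)\le S_u(r/A)+S_u(Ar).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let $Y$ be obtained from the scales $r_i\to\infty$.

For each $i$, take a basis of $\cH_k(M)$ which is orthonormal with respect to $\fint_{B_{2r_i}}uv\,d\mu$. By Proposition \ref{estimates} and (\ref{eq-decay}), its elements satisfy $\sup_{B_{sr_i}}|u|\le Cs^k$ for all $s\ge1$, with $C$ independent of $i$. So the bases subconverge to an orthonormal system in $\cH_k(Y)$. Hence $h_k(M)\le h_k(Y)$.

Conversely, let $E\subset\cH_k(Y)$ have finite dimension $l$. By (\ref{eq-decay}), every nonzero $w\in E$ satisfies $S_w(1)>0$ and $S_w(A)\le\frac12S_w(1)$. Using Proposition \ref{converge}(c), approximate a basis of $E$ by harmonic functions on $B_{2Ar_i}\subset M$, and let $E_i$ be their span. The unit sphere of $E$ is compact. So for large $i$ we have $\dim E_i=l$ and
$$S_u(Ar_i)<S_u(r_i)\qquad\text{for all }u\in E_i\setminus\{0\}.$$
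By (\ref{eq-convex}) and induction, $S_u(A^{-j}r_i)$ increases with $j$ as long as $A^{-j}r_i\ge L$. Consequently
$$\sup_{B_r}|u|\le Cr^k\sup_{B_{AL}}|u|,\qquad u\in E_i,\quad L\le r\le r_i,$$
with $C$ independent of $i$. In particular, the $L^2(B_{2AL})$ inner product is nondegenerate on $E_i$. Take orthonormal bases for it. By the last inequality and Proposition \ref{estimates}, they subconverge locally uniformly on $M$ to $l$ orthonormal elements of $\cH_k(M)$. Hence $h_k(M)\ge h_k(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{degrees} and Theorem \ref{general}, the three numbers in (\ref{eq-main}) agree for $k\notin\sD_Y$. Since $h_k(M)$ is nondecreasing and $\sD_Y$ is closed and discrete, (\ref{eq-main}) holds for all $k$.

Given $u$, let $\gamma=\inf\{k\mid u\in\cH_k(M)\}$. The gradient estimate gives $\gamma\ge1$. The function $h_k(M)$ jumps at $\gamma$, so $\gamma\in\sD_Y$. It suffices to consider small $\epsilon$, for which $\gamma\pm\epsilon\notin\sD_Y$. For large $r$, the upper bound in (\ref{eq-order}) follows from (\ref{eq-decay}) with $k=\gamma+\epsilon$. For $k=\gamma-\epsilon$, the sequence $j\mapsto S_u(A^jL)$ is unbounded, and it is convex by (\ref{eq-convex}). So it is eventually increasing, which gives the lower bound for large $r$. By unique continuation $\sup_{B_1}|u|>0$, so we can enlarge $C$ to cover all $r\ge1$.
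\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl} and Corollary \ref{exist}]
We have $\alpha_Y>0$ by Lemma \ref{dilation}. By Theorem \ref{main} and Proposition \ref{degrees},
\begin{equation}\label{eq-laplace}
t\int_0^\infty e^{-tk}h_k\,dk=\Sigma(t)\ge\sum_je^{-tz_j}.
\end{equation}
So Theorem \ref{traceasymp} gives the first inequality in (\ref{eq-abel}). The second follows from it, because $t^m\int_0^\infty e^{-tk}k^{m-1}dk=(m-1)!$.

Splitting the sum $\Sigma(t)$ at $\gamma_j=k$, we find for small $t$ that
$$h_k\ge\Sigma(t)-e^{-tk/2}\Sigma(t/2)\ge ct^{1-m}-e^{-tk/2}\Sigma(t/2).$$
If $k=2nt^{-1}\log(1/t)$, the last term is $O(t)$ by Lemma \ref{upper}. This gives $h_k\ge c'(k/\log k)^{m-1}$ and completes (1). If $m\ge2$ and (U) holds, take instead $k=D/t$ with a large constant $D$. Then Lemma \ref{upper} gives $h_k\ge c'k^{m-1}$. It also gives $h_k\le e\,\Sigma(1/k)\le Ck^{m-1}$. This proves (2) for $m\ge2$.

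If $m=1$, then $Y$ is a line or a ray \cite{KL16}. On a line, $\nu$ is a multiple of Lebesgue measure by the splitting theorem, so $h_k=2$ for $k>1$. On a ray, the boundary of a large ball is one point. So harmonic functions on $Y$ are constant by the maximum principle, and $h_k=1$ for all $k$. This completes (2). Since (1) shows that $h_k\to\infty$ when $m\ge2$, it also proves Corollary \ref{exist}.

Finally, if all $z_j$ are real, equality holds in (\ref{eq-laplace}). Under (U) we then have $t^{m-1}\Sigma(t)\to2\alpha_Y/\omega_m$. Karamata's Tauberian theorem and Proposition \ref{degrees}(4) now give (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sectional}]
Here $Y$ is an $m$-dimensional Alexandrov space with nonnegative curvature. So $\Haus^m$ is locally finite, $\Haus^m(B_r(x))\ge cr^m$ for $x\in B_1$ and $r<1$, and $(Y,d,\Haus^m)$ is an $\mathrm{RCD}(0,m)$ space \cite{Pe11}. By Kell's measure rigidity theorem \cite{Ke17}, two measures of full support which make the same metric space a finite dimensional $\mathrm{RCD}$ space are mutually absolutely continuous. Thus $\Haus^m=f\nu$ with $f\in L^1_{\mathrm{loc}}(\nu)$, and
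$$\frac{r^m}{\nu(B_r(x))}\le C\fint_{B_r(x)}f\,d\nu.$$
By volume doubling, the averaging operators on the right are bounded on $L^1$ and on $L^\infty$, uniformly in $r$. Writing $f|_{B_2}$ as the sum of a bounded function and a function of small $L^1$ norm, we obtain (U). Also $\Haus^m(Y\setminus\cR)=0$, so $\alpha_Y=\Haus^m(B_1)$ in the conic case. Now apply Theorem \ref{weyl}.
\end{proof}

\section{Examples and remarks on sharpness}

We first apply the results to a tangent cone which is not a metric cone.

\begin{exa}\label{grushin}
Let $\beta>0$ and $\lambda=1+2\beta$. For large $q$, the metric
$$dr^2+r^2(1+r^2)^{-1/2}g_{S^q}+(1+r^2)^{-2\beta}dv^2$$
on $\R^{q+1}\times\R$ has positive Ricci curvature. Its unique tangent cone at infinity is the Grushin half-plane $\{r\ge0\}$, with metric $dr^2+r^{-4\beta}dv^2$ and measure $c\,r^{q/2-2\beta}dr\,dv$; see \cite{PW22}, \cite{DHPW}. Here $m=2$ and $\delta_t(r,v)=(e^tr,e^{\lambda t}v)$.

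In the variable $y=r^\lambda/\lambda$, the Dirichlet integral is a multiple of $\int(u_y^2+u_v^2)y^{q/(2\lambda)}dy\,dv$. By the Gegenbauer expansion, the harmonic functions with polynomial growth are spanned by homogeneous polynomials in $(y,v)$, one of each degree $j\ge0$. So $z_j=j\lambda$, and Theorem \ref{main} gives
$$h_k(M)=1+\lfloor k/\lambda\rfloor,\qquad k\notin\lambda\mathbb Z.$$
On the other hand, $V^{-2}d\Haus^2=\lambda^{-2}(y^2+v^2)^{-1}dy\,dv$ on $\cR$. Its integral over a fundamental domain of $\delta_1$ is $\pi/\lambda$. By (\ref{eq-annulus}), $2\alpha_Y/\omega_2=1/\lambda$. So equality holds in (\ref{eq-abel}).
\end{exa}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(1)}]
Write $t=\log r$. Choose a smooth concave function $f$ with $f(r)=r$ near $0$, $f''<0$ on $[1,\infty)$, and $f'=\frac12+t^{-5/4}$ for large $r$. Then $f/r=\frac12+O(t^{-5/4})$. Let $\phi=\epsilon\psi$, where $\psi$ is smooth, vanishes on $[0,2]$, and equals $t^{-1/4}$ for large $r$. With the standard left invariant orthonormal coframe $\sigma_i$ of $S^3$, consider the complete metric
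$$g_\epsilon=dr^2+f^2\bigl(e^{4\phi}\sigma_1^2+e^{-2\phi}(\sigma_2^2+\sigma_3^2)\bigr)$$
on $\R^4$. Its Ricci tensor is diagonal in the associated orthonormal frame, and
$$\Ric_{00}=-\frac{3f''}{f}-6(\phi')^2,\qquad\Ric_{ii}=\frac{2(1-(f')^2)}{f^2}-\frac{f''}{f}+O(\epsilon r^{-2}).$$
The terms involving $\epsilon$ vanish for $r\le2$. For $r\ge2$ we have
$$-f''/f\ge cr^{-2}t^{-9/4},\qquad(\phi')^2\le C\epsilon^2r^{-2}t^{-5/2},\qquad 1-(f')^2\ge c.$$
So $\Ric\ge0$ for small $\epsilon\ge0$. All these metrics have maximal volume growth. Their unique tangent cone at infinity $Y$ is the cone over the round $S^3$ of radius $\frac12$. The first positive eigenvalue of this sphere is $12=\gamma(\gamma+2)$, with multiplicity $4$. Hence $h_{\gamma-}(Y)=1$ and $h_{\gamma+}(Y)=5$.

Let $\xi_1,\dots,\xi_4$ be the coordinate functions on $S^3$. The functions $w(r)\xi_a$ are smooth and harmonic if $w=r$ near $0$ and
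$$(f^3w')'=f\,(e^{-4\phi}+2e^{2\phi})\,w.$$
This solution is positive and increasing for $r>0$. The function $U=rw'/w>0$ satisfies
$$\frac{dU}{dt}+U^2+(2+O(t^{-5/4}))U=12+Q+O(t^{-5/4}),$$
where $Q=4(e^{-4\phi}+2e^{2\phi}-3)=(48+o(1))\epsilon^2t^{-1/2}$. In particular $U$ is bounded. Since $U^2+2U-12=(U-\gamma)(U+\gamma+2)$, we may divide by $U+\gamma+2$ and integrate, to get
$$\log\frac{w(r)}{r^\gamma}=\int_1^{\log r}\frac{Q}{U+\gamma+2}\,dt+O(1).$$
This is bounded if $\epsilon=0$, and is $\asymp\sqrt{\log r}$ if $\epsilon>0$. In both cases Theorem \ref{main} shows that $1,w\xi_1,\dots,w\xi_4$ form a basis of $\cH_k$ for $k$ slightly larger than $\gamma$. Therefore $h_\gamma=5$ for $\epsilon=0$, and $h_\gamma=1$ for $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(2)}]
Fix $\beta\ge\frac12$.

\emph{Step 1: the cross-section.} We use a variant of Pan's construction \cite{P23}. For $0<\tau\le1$ and $\theta\in[0,\frac\pi2]$, put $w=\tau+(1-\tau)\sin^2\theta$ and
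$$g_\tau=d\theta^2+F^2g_{S^l}+H^2g_{S^1},\qquad F=(\tau/w)^{1/4}\sin\theta,\qquad H=w^{-\beta}\cos\theta.$$
This is a smooth family of metrics on $S^q$, $q=l+2$, and $g_1$ is round. Let $x=1-\tau/w\in[0,1)$ and $E=1+x\cot^2\theta$. We have
$$x'=2x(1-x)\cot\theta,\qquad\frac{F'}F=\Bigl(1-\frac x2\Bigr)\cot\theta,\qquad\frac{H'}H=-\tan\theta-2\beta x\cot\theta.$$
It follows that $0\le F'\le1$ and
$$-\frac{F''}{F}\ge\frac{1+E}4,\qquad-\frac{F'H'}{FH}\ge\frac E2,\qquad\Bigl|\frac{H''}{H}\Bigr|\le C(\beta)E.$$
The eigenvalues of the Ricci tensor are
$$-l\frac{F''}F-\frac{H''}H,\qquad-\frac{H''}H-l\frac{F'H'}{FH},\qquad-\frac{F''}F-\frac{F'H'}{FH}+(l-1)\frac{1-(F')^2}{F^2}.$$
So $\Ric_{g_\tau}\ge1$ for all $\tau$, once $l$ is large.

As $\tau\to0$, we have $F\le\tau^{1/4}$, and $H$ increases to $\cos\theta\sin^{-2\beta}\theta$. As in \cite{P23}, the spheres with normalized volume converge to the Grushin hemisphere $X$. This is the completion of
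$$d\theta^2+\cos^2\theta\,\sin^{-4\beta}\theta\,g_{S^1},$$
with a measure $\nu_X$ of density proportional to $\cos\theta\sin^{l/2-2\beta}\theta$. Near $\theta=0$, a ball of radius $\epsilon$ has angular width $\asymp\epsilon(\theta+\epsilon)^{2\beta}$ in the $S^1$ direction. So the number of such balls needed to cover $X$ is
$$\mathcal N(\epsilon)\asymp\epsilon^{-2}\int_\epsilon^1\theta^{-2\beta}d\theta\qquad(\epsilon\to0).$$
The space $X$ is doubling and satisfies a Poincar\'e inequality. Apply the min-max principle, with disjointly supported test functions in one direction and the Poincar\'e inequality on a cover in the other. This gives $N_X(k^2)\asymp\mathcal N(1/k)$ for large $k$.

\emph{Step 2: the manifold.} On $M=\R^{q+1}\times S^2$ consider
$$g=dr^2+a(r)^2g_{\tau(r)}+b(r)^2g_{S^2},$$
where $a=\eta r+(1-\eta)\arctan r$, $b=\sigma(1+r^2)^{\sigma/2}$ and $\eta=1/(2q)$. Fix $r_0\ge2$ such that $(q-1)(a')^2\le\frac12$ for $r\ge r_0$. If $\tau$ is constant, the Ricci tensor is block diagonal, and its three blocks are bounded below by
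$$-q\frac{a''}a-2\frac{b''}b,\qquad\frac{1-(q-1)(a')^2}{a^2}-2\frac{a'b'}{ab},\qquad\frac{1-(b')^2}{b^2}-\frac{b''}b-q\frac{a'b'}{ab}.$$
Here $a''\le0$, $a\le r$, and
$$0\le\frac{a'b'}{ab}\le\frac{\sigma}{1+r^2},\qquad\frac{b''}b=\sigma\frac{1-(1-\sigma)r^2}{(1+r^2)^2}.$$
For small $\sigma>0$ we thus get $\Ric\ge cr^{-2}$ on $\{r\ge r_0\}$, with $c>0$ independent of $\tau$. For $\tau=1$ and small $\sigma$ we also get $\Ric>0$ on $\{r\le r_0\}$, because $dr^2+a^2g_1$ has positive sectional curvature.

Now let $\tau=1$ for $r\le r_0$, and let $\tau$ decrease to $0$ as $r\to\infty$. Denote derivatives in $\log r$ by dots, and assume $|\dot\tau|\le1$. The additional terms in the Ricci tensor are bounded by $C(\tau)(|\dot\tau|+|\ddot\tau|)r^{-2}$, where $C(\tau)$ is locally bounded on $(0,1]$. So if $\tau$ decreases slowly enough, then $\Ric>0$, and $|\dot g_\tau|_{g_\tau}\to0$ uniformly as $r\to\infty$.

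Since $a/r\to\eta$ and $b/r\to0$, every tangent cone at infinity of $M$ is the cone over $(X,\eta d_X)$ with measure $c\,r^{\kappa-1}dr\otimes\nu_X$, where $\kappa=q+1+2\sigma$. Separation of variables on this cone \cite[Theorem 3.1]{H19} gives $h_k(Y)=N_X(\eta^2k(k+\kappa-2))$. By Theorem \ref{main}, $h_k(M)\asymp\mathcal N(1/k)$. This is $\asymp k^{1+2\beta}$ if $\beta>\frac12$, and $\asymp k^2\log k$ if $\beta=\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH18} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem{AHT} L. Ambrosio, S. Honda, D. Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $\mathrm{RCD}^*(K,N)$ spaces}, Ann. Global Anal. Geom. 53 (2018).

\bibitem{BB11} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

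\bibitem{CHL} S. Chanillo, B. Helffer, A. Laptev, \emph{Nonlinear eigenvalues and analytic hypoellipticity}, J. Funct. Anal. 209 (2004).

\bibitem{C99} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).

\bibitem{CY75} S.-Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{CM97} T. H. Colding, W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem{CM98} T. H. Colding, W. P. Minicozzi II, \emph{Weyl type bounds for harmonic functions}, Invent. Math. 131 (1998).

\bibitem{CN12} T. H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem{DHPW} X. Dai, S. Honda, J. Pan, G. Wei, \emph{Singular Weyl's law with Ricci curvature bounded below}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

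\bibitem{D04} Y. Ding, \emph{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{H19} X.-T. Huang, \emph{On the dimensions of spaces of harmonic functions with polynomial growth}, Acta Math. Sci. 39 (2019).

\bibitem{H21} X.-T. Huang, \emph{Harmonic functions with polynomial growth on manifolds with nonnegative Ricci curvature}, arXiv preprint, September 2021.

\bibitem{J14} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem{Ke17} M. Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017).

\bibitem{KL16} Y. Kitabeppu, S. Lakzian, \emph{Characterization of low dimensional $\mathrm{RCD}^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).

\bibitem{L97} P. Li, \emph{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997).

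\bibitem{LWX} S. Lin, H. Wang, G. Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{OA} OpenAI, \emph{A three-dimensional counterexample to integer-degree harmonic dimension comparison}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{P23} J. Pan, \emph{The Grushin hemisphere as a Ricci limit space with curvature $\ge1$}, Proc. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{PW22} J. Pan, G. Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. 32 (2022).

\bibitem{Pe11} A. Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011).

\bibitem{SS78} R. J. Sacker, G. R. Sell, \emph{A spectral theory for linear differential systems}, J. Differential Equations 27 (1978).

\bibitem{Si05} B. Simon, \emph{Trace ideals and their applications}, second edition, Amer. Math. Soc., 2005.

\bibitem{S00} C. Sormani, \emph{Harmonic functions on manifolds with nonnegative Ricci curvature and linear volume growth}, Pacific J. Math. 192 (2000).

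\bibitem{X16} G. Xu, \emph{Three circles theorems for harmonic functions}, Math. Ann. 366 (2016).

\end{thebibliography}

\end{document}
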